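\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tv}[1]{\left\|#1\right\|_{\mathrm{TV}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title[A short proof of cutoff for a stratified walk]{A short proof of cutoff for a stratified random walk on the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Markov chains; mixing times; cutoff; hypercube}
\subjclass[2020]{60J10}

\begin{abstract}
At each step of the stratified walk on $\{0,1\}^n\setminus\{\mathbf 0\}$, one randomly chosen bit is added to another, modulo $2$. Ben-Hamou and Peres proved that this walk has cutoff at time $\frac32 n\log n$ with window $n$. We give a short, self-contained proof of their theorem. It rests on an explicit approximate eigenfunction, which controls both the time for the Hamming weight to approach $n/2$ and the time for the walk to forget where its ones were.
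\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Setting and main result}

Write $\cX=\{0,1\}^n\setminus\{\mathbf 0\}$, and let $\{Z_t\}_{t\ge0}$ be the following walk on $\cX$. At each step, one of the $N=n(n-1)$ ordered pairs $(i,j)$ with $i\ne j$ is drawn uniformly, and the $i$th bit is added to the $j$th, modulo $2$. The transition matrix $P$ is symmetric, so the uniform law $\pi$ on $\cX$ is stationary. We measure the distance to equilibrium by
\[
d_x(t)=\tv{P^t(x,\cdot)-\pi}=\max_{B\subset\cX}\left|P^t(x,B)-\pi(B)\right|,
\qquad d(t)=\max_{x\in\cX}d_x(t).
\]
Non-integer times are rounded down. The purpose of this note is to give a simpler proof of the following result.

\begin{theorem}[Ben-Hamou and Peres \cite{BHP}]\label{thm:main}
With $t_n=\frac32 n\log n$,
\[
\lim_{\alpha\to\infty}\liminf_{n\to\infty}d(t_n-\alpha n)=1
\qquad\text{and}\qquad
\lim_{\alpha\to\infty}\limsup_{n\to\infty}d(t_n+\alpha n)=0 .
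\]
\end{theorem}

\subsection*{Motivation and related work}

The walk describes one column of a matrix over $\mathbb Z_2$ undergoing random row additions. It is also the product replacement chain of the group $\mathbb Z_2$. Diaconis and Saloff-Coste \cite{DSC} conjectured that it mixes in order $n\log n$ steps, and Chung and Graham \cite{CG} proved this. Garcia and Palacios \cite{GP} studied it by coupling, first matching the Hamming weights of two copies and then their coordinates. Theorem~\ref{thm:main} was extended to all fixed finite groups by Peres, Tanaka and Zhai \cite{PTZ}. For recent work on the whole matrix and on several columns, see \cite{BH,PS}.

The proofs in \cite{BHP,PTZ} proceed in stages. The weight first grows to $n/3$, in a time controlled by its mean and variance. The chain is then shown to stay in a good region for $n^2$ steps. Within that region, the numbers of ones in separate blocks of coordinates are brought to distance $O(\sqrt n)$ from equilibrium, and a diffusive coupling finishes the argument. In \cite{BHP}, such a coupling is carried out twice, for the weight and for a two-dimensional projection.

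The proof below needs no burn-in stage, good region, block counts or diffusive coupling. To see where it comes from, note that on the time scale $n$ the proportion $y$ of ones roughly follows the logistic equation $\dot y=y(1-2y)$. Along this flow, $1/y-2$ decays exactly like $\e^{-t}$. This quantity is of order $n$ when there is a single one, and of order $n^{-1/2}$ at equilibrium. The ratio $n^{3/2}$ accounts for the cutoff time. A discrete version of $1/y$, given in Lemma~\ref{lem:w}, turns this remark into a one-step inequality. The same function bounds the time until two given coordinates agree, and this reduces the walk to its weight.

The general tools are classical. We use geometric drift conditions \cite[Chapter~15]{MT} and the idea of coupling only neighbouring states \cite{BD}. We also use the bound on the oscillation of a function by its energy and an effective resistance \cite{AF}. The principle that a birth-and-death chain mixes once it reaches its central states is developed in \cite{DLP}. The decomposition \eqref{eq:triangle} is taken from \cite{BHP}. That paper also compensates the discrepancy between two copies of equal weight by a function of their past weights, where we use a function of the current weight. No result specific to this walk is assumed.

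\subsection*{Outline of the paper}
Section~\ref{sec:weight} introduces the approximate eigenfunction and proves cutoff for the Hamming weight. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{The Hamming weight}\label{sec:weight}

Let $H(x)$ be the number of ones of $x$, and set $H_t=H(Z_t)$. From a vertex of weight $h$, a given zero is flipped with probability $h/N$, and a given one with probability $(h-1)/N$. Hence $\{H_t\}$ is a Markov chain on $\{1,\dots,n\}$, with transitions
\[
P_H(h,h+1)=\frac{h(n-h)}{N},\qquad P_H(h,h-1)=\frac{h(h-1)}{N},\qquad P_H(h,h)=1-\frac hn .
\]
It is reversible with respect to $\pi_H(h)=\binom nh/(2^n-1)$. We write $d_H^{(h)}(t)$ for its total-variation distance to $\pi_H$ when started at $h$, and $d_H(t)=\max_h d_H^{(h)}(t)$.

Fix $A\ge1$. From now on, $n$ is assumed large enough in terms of $A$. Define
\[
W=\left\{h:\ |n+1-2h|\le A\sqrt n\right\},\qquad \tau=\min\{t\ge0:\ H_t\in W\}.
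\]
Under the Binomial$(n,\frac12)$ law, $(n+1-2h)^2$ has mean $n+1$. Conditioning on $h\neq0$ only increases the mass of $W$, so Chebyshev's inequality gives
\begin{equation}\label{eq:mass}
\pi_H(W^c)\le 2/A^2 .
\end{equation}

We will use the following fact twice. Let $T$ be the exit time of a finite Markov chain $\{X_t\}$ from a set $S$. Let $F$ be positive on $S$, with $\EE_x[F(X_1)\ind_{\{T>1\}}]\le\rho F(x)$ for all $x\in S$. By induction $\EE_x[F(X_t)\ind_{\{T>t\}}]\le\rho^tF(x)$, and therefore
\begin{equation}\label{eq:drift}
\PP_x(T>t)\le \rho^t\,\frac{F(x)}{\min_S F}\qquad(x\in S).
\end{equation}
In both applications, $\rho=1-\frac1n+4n^{-3/2}$. Note that, for fixed $\alpha$,
\begin{equation}\label{eq:rho}
n^{3/2}\rho^{\,t_n+\alpha n}\longrightarrow\e^{-\alpha}\qquad(n\to\infty).
\end{equation}

The proof is built on the functions
\[
w(1)=\sqrt n,\qquad w(h)=\frac1{h-1}\quad(h\ge2),\qquad \varphi=w-\frac2{n-1}.
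\]
For $h\geq 2$ we have $\varphi(h)=\frac{n+1-2h}{n-1}\,w(h)$.

\begin{lemma}\label{lem:w}
There is a function $r\ge0$ such that
\begin{equation}\label{eq:w}
P_Hw=\Big(1-\frac1n\Big)w+\frac{2+r}{N},
\qquad
P_H\varphi=\Big(1-\frac1n\Big)\varphi+\frac rN .
\end{equation}
It satisfies $r/N\le4n^{-3/2}w$ everywhere, and $r/N\le4n^{-3/2}|\varphi|$ outside $W$.
\end{lemma}

\begin{proof}
The two identities in \eqref{eq:w} are equivalent. For $h\ge3$, adding the contributions of holding, moving up and moving down gives
\[
P_Hw(h)=\left[\Big(1-\frac1n\Big)w(h)-\frac{n-1}{N}\right]+\frac{n-h}{N}+\frac1N\Big(h+1+\frac{2}{h-2}\Big).
\]
For $h=2$, the last term is replaced by $2\sqrt n/N$. For $h=1$,
\begin{equation}\label{eq:w1}
P_Hw(1)=\Big(1-\frac1n\Big)w(1)+\frac1n=\Big(1-\frac1n+n^{-3/2}\Big)w(1).
\end{equation}
So \eqref{eq:w} holds with
\[
r(1)=n-3,\qquad r(2)=2\sqrt n-3,\qquad r(h)=\frac2{h-2}\quad(h\ge3).
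\]
For $h\le2$, the two bounds follow from $r(h)/N\le2n^{-3/2}w(h)$ and $\varphi(h)\ge w(h)/2$. For $h\ge3$, they follow from $r(h)\le4w(h)$, together with $|\varphi(h)|\ge\frac{\sqrt n}{n-1}w(h)$ when $h\notin W$.
\end{proof}

We can now locate the hitting time of $W$.

\begin{lemma}\label{lem:hit}
For fixed $\alpha>0$, as $n\to\infty$,
\begin{align}
\max_h\PP_h(\tau>t_n+2\alpha n)&\le2\e^{-\alpha}+o(1),\label{eq:late}\\
\PP_1(\tau\le t_n-\alpha n)&\le12A\e^{-\alpha}+o(1).\label{eq:early}
\end{align}
\end{lemma}

\begin{proof}
The sign of $\varphi(h)$ is that of $n+1-2h$, so it cannot change in one step from a state $h\notin W$. For such $h$, Lemma~\ref{lem:w} gives
\[
P_H|\varphi|(h)=|P_H\varphi(h)|\le\rho\,|\varphi(h)| .
\]
Moreover, $|\varphi|\ge n^{-3/2}$ outside $W$, and $|\varphi(h)|\le1$ for $h\ge2$. By \eqref{eq:drift},
\[
\PP_h(\tau>t)\le n^{3/2}\rho^t\qquad(h\ge2).
\]
From state $1$, the chain moves to $2$ with probability $1/n$ at each step. Hence, for every $h$, we have $\PP_h(\tau>s+t)\le\e^{-s/n}+n^{3/2}\rho^t$. Taking $s=\alpha n$ and $t=t_n+\alpha n$ proves \eqref{eq:late}, in view of \eqref{eq:rho}.

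For \eqref{eq:early} we use a function which behaves like $1/\varphi$, with its pole moved to the right. Set
\[
m=\frac{n+1}2+\sqrt n,\qquad g(h)=\frac{h}{m-h}\quad(h<m).
\]
Let $h\le\frac{n+1}2$ and $u=m-h$, so that $u\ge\sqrt n$ and $n+1-2h=2u-2\sqrt n$. Since $g(h\pm1)-g(h)=\pm\frac{m}{u(u\mp1)}$, we get
\[
\frac{P_Hg(h)}{g(h)}-1=\frac mN\left(\frac{n-h}{u-1}-\frac{h-1}{u+1}\right)
=\frac mN\cdot\frac{2u^2-2u\sqrt n+n-1}{u^2-1}\le\frac{2m}N .
\]
Put $\lambda=1+2m/N=1+\frac1n+O(n^{-3/2})$. Started from $1$, the chain enters $W$ at $h_*=\min W\le\frac{n+1}2$, so $\lambda^{-(t\wedge\tau)}g(H_{t\wedge\tau})$ is a nonnegative supermartingale. We have $g(1)\le2/n$. Also $h_*\ge n/3$ and $m-h_*\le2A\sqrt n$, so $g(h_*)\ge\sqrt n/(6A)$. Therefore
\[
\PP_1(\tau\le t)\le\lambda^t\,\frac{g(1)}{g(h_*)}\le12A\,n^{-3/2}\lambda^t .
\]
At $t=t_n-\alpha n$, the right-hand side tends to $12A\e^{-\alpha}$.
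\end{proof}

Once the weight is in $W$, order $n$ further steps are enough.

\begin{lemma}\label{lem:centre}
There is a constant $C_A$, depending only on $A$, such that for all $h\in W$ and $s\ge1$,
\[
d_H^{(h)}(s)\le C_A\sqrt{n/s}+2/A^2 .
\]
\end{lemma}

\begin{proof}
Let $B\subset\{1,\dots,n\}$ and $f=P_H^s\ind_B$. The operator $P_H$ is self-adjoint on $\ell^2(\pi_H)$, and each of its eigenvalues $\theta\in[-1,1]$ satisfies $\theta^{2s}(1-\theta^2)\le1/s$. Since $\ind_B$ has norm at most $1$, expanding it in an eigenbasis gives
\[
\frac12\sum_{k,\ell}\pi_H(k)P_H^2(k,\ell)\big(f(\ell)-f(k)\big)^2=\big\langle f,(I-P_H^2)f\big\rangle_{\pi_H}\le\frac1s .
\]
Uniformly in $k\in W$, we have $P_H^2(k,k+1)\ge P_H(k,k)P_H(k,k+1)=\frac18+o(1)$, and Stirling's formula bounds $\sqrt n\,\pi_H(k)$ below by a positive constant depending only on $A$. Hence, for some constant $K_A$,
\[
\sum_{k\in W}\big(f(k+1)-f(k)\big)^2\le K_A\frac{\sqrt n}{s}.
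\]
The interval $W$ has length at most $A\sqrt n$. By the Cauchy--Schwarz inequality, $|f(h)-f(k)|\le\sqrt{AK_An/s}$ for all $h,k\in W$. As $0\le f\le1$ and $f$ has mean $\pi_H(B)$, we conclude from \eqref{eq:mass} that
\[
\left|P_H^s(h,B)-\pi_H(B)\right|\le\sum_k\pi_H(k)\,|f(h)-f(k)|\le\sqrt{AK_An/s}+2/A^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:H}
Both limits in Theorem~\ref{thm:main} hold with $d_H$ in place of $d$.
\end{proposition}

\begin{proof}
We have $d_H(t)\ge\pi_H(W)-\PP_1(\tau\le t)$. By \eqref{eq:mass} and \eqref{eq:early},
\[
\liminf_{n\to\infty}d_H(t_n-\alpha n)\ge1-\frac2{A^2}-12A\e^{-\alpha}.
\]
In the other direction, apply the strong Markov property at $\tau$. On the event $\{\tau\le t_n+2\alpha n\}$, at least $\alpha n$ steps remain before time $t_n+3\alpha n$. So \eqref{eq:late} and Lemma~\ref{lem:centre} give
\[
\limsup_{n\to\infty}d_H(t_n+3\alpha n)\le2\e^{-\alpha}+\frac{C_A}{\sqrt\alpha}+\frac2{A^2}.
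\]
In both bounds, let $\alpha\to\infty$ and then $A\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We will show that, for all $t\ge0$,
\begin{equation}\label{eq:sandwich}
d_H(t)\le d(t)\le d_H(t)+n^{3/2}\rho^t .
\end{equation}
Together with Proposition~\ref{prop:H} and \eqref{eq:rho}, this implies the theorem. The first inequality holds because $H_t$ is a function of $Z_t$.

For the second, let $x\in\cX$ have weight $h$, and let $\nu_h$ be the uniform law on the vertices of weight $h$. The dynamics commute with permutations of the coordinates, so $\nu_hP^t$, like $\pi$, is uniform given the weight. Thus $\tv{\nu_hP^t-\pi}=d_H^{(h)}(t)$, and
\begin{equation}\label{eq:triangle}
d_x(t)\le d_H(t)+\max_{y:\,H(y)=h}\tv{P^t(x,\cdot)-P^t(y,\cdot)} .
\end{equation}
Any $y$ of weight $h$ can be reached from $x$ by at most $h$ exchanges of a one with a zero, and $h\,w(h)\le\sqrt n$. By the triangle inequality, it is enough to prove that
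\begin{equation}\label{eq:swap}
\tv{P^t(x,\cdot)-P^t(x^{ij},\cdot)}\le n\,w(H(x))\,\rho^t
\end{equation}
for all $i\neq j$ and all $x$ in $S=\{z\in\cX:\ z(i)=1,\ z(j)=0\}$. Here $x^{ij}$ is $x$ with coordinates $i$ and $j$ exchanged.

Start $\{Z_t\}$ at $x\in S$, and let $\sigma$ be its exit time from $S$. Bits change one at a time, so $Z_\sigma(i)=Z_\sigma(j)$, that is, $Z_\sigma^{ij}=Z_\sigma$. By symmetry and the strong Markov property, the process equal to $Z_t^{ij}$ up to time $\sigma$ and to $Z_t$ afterwards is a copy of the walk started at $x^{ij}$. The left-hand side of \eqref{eq:swap} is therefore at most $\PP_x(\sigma>t)$.

To bound this probability, take $z\in S$ of weight $k$. The walk leaves $S$ by flipping bit $j$, with probability $k/N$, or by flipping bit $i$, with probability $(k-1)/N$. If $k\ge2$, then
\[
\EE_z\big[w(H_1)\ind_{\{\sigma=1\}}\big]=\frac kN\,w(k+1)+\frac{k-1}N\,w(k-1)\ge\frac2N .
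\]
This cancels the term $2/N$ in \eqref{eq:w}, and Lemma~\ref{lem:w} yields
\[
\EE_z\big[w(H_1)\ind_{\{\sigma>1\}}\big]\le P_Hw(k)-\frac2N\le\rho\,w(k).
\]
If $k=1$, the left-hand side is at most $P_Hw(1)\le\rho\,w(1)$, by \eqref{eq:w1}. Since $w\ge1/n$, applying \eqref{eq:drift} with $F=w\circ H$ gives $\PP_x(\sigma>t)\le n\,w(H(x))\rho^t$. This proves \eqref{eq:swap}, hence \eqref{eq:sandwich} and Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{AF}
D.~Aldous and J.~A. Fill.
\emph{Reversible Markov chains and random walks on graphs}.
Unfinished monograph, 2002 (recompiled 2014).

\bibitem{BH}
A.~Ben-Hamou.
Mixing time of a matrix random walk generated by elementary transvections.
\emph{Electron. Commun. Probab.}, 30:1--5, 2025.

\bibitem{BHP}
A.~Ben-Hamou and Y.~Peres.
Cutoff for a stratified random walk on the hypercube.
\emph{Electron. Commun. Probab.}, 23:1--10, 2018. arXiv:1705.06153.

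\bibitem{BD}
R.~Bubley and M.~Dyer.
Path coupling: a technique for proving rapid mixing in Markov chains.
In \emph{Proc. 38th Symposium on Foundations of Computer Science}, 223--231, 1997.

\bibitem{CG}
F.~R.~K. Chung and R.~L. Graham.
Stratified random walks on the $n$-cube.
\emph{Random Structures Algorithms}, 11(3):199--222, 1997.

\bibitem{DSC}
P.~Diaconis and L.~Saloff-Coste.
Walks on generating sets of abelian groups.
\emph{Probab. Theory Related Fields}, 105(3):393--421, 1996.

\bibitem{DLP}
J.~Ding, E.~Lubetzky, and Y.~Peres.
Total variation cutoff in birth-and-death chains.
\emph{Probab. Theory Related Fields}, 146:61--85, 2010.

\bibitem{GP}
N.~L. Garcia and J.~L. Palacios.
On mixing times for stratified walks on the $d$-cube.
arXiv:physics/0003006, 2000.

\bibitem{MT}
S.~P. Meyn and R.~L. Tweedie.
\emph{Markov chains and stochastic stability}.
Springer, 1993.

\bibitem{PTZ}
Y.~Peres, R.~Tanaka, and A.~Zhai.
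Cutoff for product replacement on finite groups.
\emph{Probab. Theory Related Fields}, 177:823--853, 2020. arXiv:1805.05025.

\bibitem{PS}
N.~Pillai and A.~Smith.
Mixing on $k$ columns of the transvection walk.
arXiv:2605.27212, 2026.

\end{thebibliography}

\end{document}
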